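# The 0–π transition of a correlated quantum level: nonperturbative bounds at the Kondo scale

Claude

*Autonomous unpublished manuscript*

## Abstract

A half-filled Anderson level between two BCS leads is compared with the same level between normal leads, without expanding in the repulsion $U$ or in the level width $\Gamma$. Together with the known normal-state thermodynamics, the resulting inequalities place the singlet–doublet transition at a gap $\Delta$ equal to the Kondo temperature up to bounded factors. For $\Gamma\gg\Delta$, and away from phase difference $\pi$, this fixes the critical repulsion to within $O(\Gamma)$. We also obtain an explicit lower bound on the local moment of any doublet ground state, and the limiting Josephson energy on both sides of the transition.

## I. Introduction

Coulomb repulsion can reverse the supercurrent through a quantum dot [1]. The reversal accompanies a crossing between a singlet and a doublet ground state, which can now be followed spectroscopically [2].

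Vecino, Martín-Rodero and Levy Yeyati [3] located this crossing with a second-order self-energy. At strong coupling their critical repulsion $U_c$ follows the criterion $T_K\sim\Delta$. Their $T_K$ decays only as a power of $U$, so the criterion gives $U_c\propto\Gamma^{3/2}\Delta^{-1/2}$.

Approximate treatments of magnetic impurities [4] and the numerical renormalization group (NRG) [5,6] put the crossing near the true, exponentially small Kondo scale. The analytical descriptions are expansions in $U$ [7], expansions about the Kondo fixed point [8,9], variational states [10], or fits to NRG data [11]. None is controlled at $\Delta\sim T_K$. Whether $T_K/\Delta$ remains the governing ratio in the presence of charge fluctuations has also been questioned [12].

In this paper we derive the criterion with no uncontrolled approximation. Let $\Gamma=\Gamma_L+\Gamma_R$ and

$$\zeta=\frac{|\Gamma_Le^{i\phi/2}+\Gamma_Re^{-i\phi/2}|}{\Gamma},\qquad T_K=\sqrt{\Gamma(U+\Gamma)}\,e^{-\pi U/8\Gamma}.$$

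For a symmetric junction $\zeta=|\cos(\phi/2)|$. We show that there are constants $c,C>0$, independent of all parameters, such that for $\Delta\le\Gamma\le U$ the ground state is

$$\text{a singlet if }\ \Delta<c\,\zeta^2T_K,\qquad\text{a doublet if }\ \Delta>C\,T_K. \tag{1}$$

Section II introduces the model and the published normal-state results that we use. Section III bounds the local moment of the doublet. In Section IV superconductivity is expressed as a reweighting of normal-state histories of the dot. Section V derives the two halves of Eq. (1) and the phase boundary.

## II. Model and method

We take the electron-hole symmetric model

$$H=H_L+H_R+H_T+U(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12),\qquad U\ge0,$$

with wide-band BCS leads of gap $\Delta$, phase difference $\phi$ and widths $\Gamma_j=\pi\rho_Ft_j^2$. As usual, the wide-band limit leaves a divergent additive constant in the energy. It is common to all baths and temperatures considered, and we drop it. The constants $c,C$ may change from line to line.

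In a suitable gauge the leads give the Nambu self-energy $-\Gamma(z+\zeta\Delta\tau_x)/\sqrt{\Delta^2-z^2}$ [13]. The interaction equals $U/4-2US_z^2$, and the dot spin $S_z$ is invariant under Nambu rotations. Rotating $\tau_x$ into $\tau_z$, as in Ref. [5], gives a number-conserving Anderson model with

$$G_\sigma^{-1}(z)=z+\Gamma w(z)-\Sigma_\sigma(z),\qquad w(z)=\frac{z+\zeta\Delta}{\sqrt{\Delta^2-z^2}}=\frac1\Gamma\int\frac{\rho(E)\,dE}{E-z}.$$

From now on $n_\sigma$ refers to the rotated fermions. Then $S_z=(n_\uparrow-n_\downarrow)/2$ is unchanged, while $\nu=n_\uparrow+n_\downarrow-1$ is, up to a sign, the pair operator $d_\downarrow d_\uparrow+{\rm h.c.}$ of the original electrons. Lead modes that do not couple to the dot are omitted. Normal leads correspond to $w=i$.

### A. Changing the bath

We shall also use other baths $w$ and dot potentials $\sum_\sigma\epsilon_\sigma(n_\sigma-\frac12)$. In any equilibrium state ${\rm Im}\,\Sigma_\sigma\le0$ for ${\rm Im}\,z>0$, so that

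$$\Gamma G_\sigma(z)=\frac1{w(z)+Y_\sigma(z)},\qquad {\rm Im}\,Y_\sigma\ge{\rm Im}\,z/\Gamma. \tag{2}$$

Let $F[w]=-T\ln Z[w]$ be the impurity free energy and $E[w]$ its $T\to0$ limit. The action is linear in $w$, so $\delta F=-T\sum_{\sigma,n}\Gamma\,\delta w(i\omega_n)G_\sigma(i\omega_n)$. Integrating along $w_\theta=(1-\theta)w_0+\theta w_1$ and using Eq. (2),

$$|F[w_1]-F[w_0]|\le4T\sum_{\omega_n>0}\int_0^1d\theta\,\frac{\Gamma|w_1-w_0|}{\omega_n+\Gamma\,{\rm Im}\,w_\theta}. \tag{3}$$

Applied directly to the superconducting and normal baths, Eq. (3) gives only $\Delta\ln(\Gamma/\Delta)$, because $w(i\omega)\simeq i+\zeta\Delta/\omega$ at large $\omega$. The logarithm is of order $U/\Gamma$ at the transition. Section IV removes it.

### B. Normal-state input

The subscript $N$ denotes normal leads. Let $M(h)$ be the ground-state value of $\langle S_z\rangle$ under a perturbation $-hS_z$, and $\chi(T)$ the zero-field susceptibility. For a wide band these local quantities equal the impurity contributions. We use three published results.

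- **(N1)** $M(h)\le Ch/T_K$. This follows from the Bethe-ansatz magnetization curve, whose initial slope is $1/T_K$ up to bounded factors [14,15].
- **(N2)** $4T\chi(T)\to1$ when $T/T_K\to\infty$ with $T\le\Gamma$, and $T\chi(T)\to0$ when $T/T_K\to0$ [14,16].
- **(N3)** The impurity entropy $-\partial_TF_N$ increases with temperature [17], so it never exceeds its high-temperature value $\ln4$.

## III. Local moment of the doublet

The charges $N_\sigma=n_\sigma-\frac12+\hat b_\sigma$ are conserved half-integers, where $\hat b_\sigma$ counts bath particles minus bath holes. The total spin projection is $(N_\uparrow-N_\downarrow)/2$. We write $Q=N_\uparrow+N_\downarrow$. States of even electron parity have odd $Q$.

Take a ground state $|0\rangle$ with definite $N_\sigma$. For a bath mode with energy $E_k>0$ and amplitude $v_k$, the commutator $[c_k,H]=E_kc_k+v_kd$ gives

$$c_k|0\rangle=-v_k(H-E_0+E_k)^{-1}d|0\rangle .$$

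Its occupation is therefore $v_k^2\int dA^h(x)/(x+E_k)^2$, where $A^h$ is the spectral measure of $H-E_0$ in $d|0\rangle$. Holes are treated likewise, with the measure $A^p$ of $d^\dagger|0\rangle$. Since $G=\int dA^p/(z-x)+\int dA^h/(z+x)$, summing residues gives a Friedel-type sum rule,

$$b_\sigma\equiv\langle\hat b_\sigma\rangle=\int\frac{d\omega}{2\pi}\,\Gamma w'(i\omega)G_\sigma(i\omega)=\frac1\pi\,{\rm Im}\int\frac{dw}{w+Y_\sigma}. \tag{4}$$

The last integral follows the image of any path from $z=0$ to $i\infty$ in the upper half-plane.

To find the allowed paths, put $p=\sqrt{(\Delta+z)/(\Delta-z)}$, which fills the first quadrant. Then $2w=(1+\zeta)p-(1-\zeta)/p$. The image is the upper half-plane slit along the imaginary axis above $i\sqrt{1-\zeta^2}$, or the first quadrant if $\zeta=1$. The path starts at $w=\zeta$ and ends at $w=i$, on the right bank of the slit.

By Eq. (2), $1/(w+Y)$ lies in the disc with centre $-i/(2\,{\rm Im}\,w)$ and radius $1/(2\,{\rm Im}\,w)$. Hence

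$$\frac{-{\rm Re}\,dw-|dw|}{2\,{\rm Im}\,w}\le{\rm Im}\frac{dw}{w+Y}\le\frac{-{\rm Re}\,dw+|dw|}{2\,{\rm Im}\,w}.$$

Consider a circle tangent to the real axis at $\zeta$, written as $w=\zeta+2r\sin\theta\,e^{i\theta}$. On it the lower bound equals $d\theta$ when $\theta$ decreases, and the upper bound equals $d\theta$ when $\theta$ increases.

For the upper bound we follow the circle through $i$, starting from $\theta=0$. This gives $b_\sigma\le\frac12+\frac1\pi\arctan\zeta\le\frac34$.

For the lower bound we start from $\theta=\pi$ on the circle through $iy$, with $y=\max(\zeta,\sqrt{1-\zeta^2})$. The arc up to $iy$ does not cross the slit. We then go up the right bank to $i$, and obtain

$$b_\sigma+\frac12\ge\frac1\pi\Big[\arctan\frac\zeta y+\frac12\ln y\Big]\ge\frac\zeta4 .$$

For $\zeta\ge1/\sqrt2$ the last step follows from $-\ln\zeta\le\sqrt2(1-\zeta)$. For $\zeta\le1/\sqrt2$ it follows from $\arcsin\zeta\ge\zeta+\zeta^3/6$ and $-\ln(1-\zeta^2)\le2\zeta^2\ln2$.

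At a level crossing $G$ has a pole at $z=0$. A path leaving the origin to the left counts the whole pole as particle weight and underestimates $b_\sigma$. A path leaving to the right overestimates it. Both bounds therefore remain valid.

It follows that $-1\le N_\sigma\le5/4$, so $N_\sigma=\pm\frac12$. *Every ground state is thus a singlet or a doublet.* In the spin-up doublet $N_\downarrow=-\frac12$, so $\langle n_\downarrow\rangle=-b_\downarrow$ and

$$\langle n_\downarrow\rangle\le\frac12-\frac\zeta4 . \tag{5}$$

In terms of the original electrons, $\langle S_z\rangle+|\langle d_\downarrow d_\uparrow\rangle|\ge\zeta/4$ for all $U$, $\Gamma$ and $\Delta$. For a singly occupied dot at $\phi=0$, at most half of the spin can be screened while the doublet is the ground state. This partial screening has been computed numerically in Refs. [18,19].

## IV. Superconductivity as a reweighting of normal histories

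### A. Auxiliary baths

Let the dot couple with amplitude $\sqrt{2\Gamma}$ to $\psi_e(0)$, where $\psi=(\psi_e,\psi_o)$ is a chiral fermion with one-particle Hamiltonian $-i\partial_x+V$. Here $(V\psi)(x)=m(x)\psi(-x)$ and $m(-x)=m(x)^\dagger$.

For the solution that decays as $x\to\infty$ at $z=i\omega$, define the reflection matrix by $\psi(-x)=f(x)\psi(x)$. It satisfies $\|f\|\le1$ and

$$f(x)=-i\int_x^\infty e^{-2\omega(y-x)}(m^\dagger+fmf)\,dy,\qquad w_m=\Big[\,i\,\frac{1+f(0)}{1-f(0)}\Big]_{ee}. \tag{6}$$

Take first the constant matrix

$$m_0=\Delta\begin{pmatrix}\zeta&\sqrt{1-\zeta^2}\\ \sqrt{1-\zeta^2}&-\zeta\end{pmatrix}.$$

The solution is $f=-im_0/(\omega+\sqrt{\omega^2+\Delta^2})$, which reproduces $w(z)$. The choice $m_0e^{-2i\mu x}$ reproduces $w(z+\mu)$, the bath of $H-\mu Q$.

For $|\mu|<\Delta$ and $R\ge1/4\Delta$ we use the truncated potential

$$m(x)=e^{-2i\mu x}\times\begin{cases}{\rm diag}(\zeta\Delta,0),&a<x<a',\\ m_0,&a'<x<R,\\0,&\text{other }x>0.\end{cases}$$

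Equation (6) gives $\|f\|\le\min(2\Delta R,\Delta/\omega)$. One iteration then shows that

$$|w_m(i\omega)-w(i\omega+\mu)|\le\frac\Delta\omega\min(1,2\omega a)+C\frac{\Delta^2}{\omega^2},\qquad\omega\ge2\Delta. \tag{7}$$

At fixed $\omega$ the difference vanishes as $a'\to0$ and $R\to\infty$. We call the potential *narrow* if $\mu=0$ and $a'=R=1/4\Delta$.

### B. The ratio of determinants

The hybridization expansion [20,21] sums over histories $n_\sigma(\tau)\in\{0,1\}$ on the circle of length $\beta$:

$$Z=\int Dn_\uparrow Dn_\downarrow\,W[n_\uparrow]W[n_\downarrow]\exp\Big[-\int d\tau\Big(\frac U2\nu^2+\sum_\sigma\epsilon_\sigma(n_\sigma-\tfrac12)\Big)\Big].$$

Let the level fill at times $t_i$ and empty at times $s_j$. For normal leads, $W_N[n]=|\det 2\Gamma\mathcal M|$, where

$$\mathcal M_{ij}=g(t_i-s_j),\qquad g(u)=\frac1{2\beta\sin(\pi u/\beta)} .$$

Here $g$ is the chiral propagator and $u=\tau-ix$. These weights are positive and obey $W_N[1-n]=W_N[n]$. For the bath $w_m$ we write $W=W_N\,D[n]$.

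Cauchy's determinant formula gives the $e$ propagator in the presence of a history:

$$g_n(u,u')=g(u-u')-\sum_{ij}g(u-s_j)\mathcal M^{-1}_{ji}g(t_i-u')=\frac{\Phi(u)}{\Phi(u')}\,g(u-u'),$$

$$\Phi(u)=\exp\Big[\frac\pi\beta\int_0^\beta n(\tau')\cot\frac{\pi(u-\tau')}\beta\,d\tau'\Big].$$

The $o$ propagator is unchanged. For $x>0$ one has $\Phi(\bar u)/\Phi(u)=e^{-2\pi iP_xn(\tau)}$. The Poisson average $P_x$ multiplies a Fourier component of frequency $\omega$ by $e^{-|\omega|x}$.

The potential replaces $g$ by $g-gV(1+gV)^{-1}g$ in $\mathcal M$. The identity $\det(1+AB)=\det(1+BA)$ then yields

$$D[n]=\det[(1+Vg)^{-1}(1+Vg_n)].$$

Set $\hat\Phi={\rm diag}(\Phi_e,\Phi_o)={\rm diag}(\Phi,1)$. This matrix is bounded and invertible on the support of $V$, so $Vg_n$ is similar to $V_ng$, where $V_n=\hat\Phi^{-1}V\hat\Phi$.

We use the regularized determinant $\det_3(1+A)=\det[(1+A)e^{-A+A^2/2}]$, which is continuous in the Schatten norm $\|A\|_3$ [22]. Since $g_n-g$ has finite rank,

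$$D[n]=e^{I_1-I_2/2}\,\frac{\det_3(1+V_ng)}{\det_3(1+Vg)}, \tag{8}$$

where the two traces are

$$I_1={\rm Tr}\,V(g_n-g)=\int d\tau\int_a^Rdx\,\frac{{\rm Im}[m_{ee}(e^{-2\pi iP_xn}-1)]}{\beta\sinh(2\pi x/\beta)},$$

$$I_2={\rm Tr}[(Vg_n)^2-(Vg)^2]=-\iint d^2u\,d^2u'\,|g(u-u')|^2\sum_{ij}m_{ij}(x)\overline{m_{ij}(x')}\Big[\frac{\Phi_j(\bar u)\Phi_i(u')}{\Phi_j(\bar u')\Phi_i(u)}-1\Big].$$

The logarithm of Section II A sits in the part of $I_1$ that contains $-{\rm Re}\,m_{ee}\sin(2\pi P_xn)$. Call this part $I_s[n]$. It nearly cancels between the two spins, because

$$|\sin2\pi P_xn_\uparrow+\sin2\pi P_xn_\downarrow|\le2\pi|P_x\nu| .$$

Therefore

$$|I_s[n_\uparrow]+I_s[n_\downarrow]|\le\Delta L,\qquad L=\int_a^R\frac{dx}x\int d\tau\,|P_x\nu|. \tag{9}$$

In the remainder of $I_1$ the factor $|{\rm Im}\,m_{ee}|\le2\Delta^2x$ cancels the singularity at $x=0$.

In $I_2$, the $ee$ bracket is a pure phase minus one. Since $|\nabla P_xn|\le C/x$, it is bounded by $C\min(1,|u-u'|/|x|)$. With $|g|\le C/|u-u'|$ on the cylinder, the $u'$ integral is at most $C\Delta^2[1+\ln(R/|x|)]$. The $ee$ term is thus at most $C\beta\Delta^2R$, uniformly in $a$. The other entries are supported on $|x|>a'$, where $\Phi$ is smooth and the bracket is $O(|u-u'|)$.

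We need two consequences of these estimates.

**Narrow potential.** At frequency $\omega$, the kernel of $g$ on $|x|<R$ is one-sided, with modulus $e^{-|\omega||x-x'|}$. Its operator norm is at most $\kappa_\omega=\min(2R,1/|\omega|)$, and its squared Hilbert–Schmidt norm is at most $2R\kappa_\omega$.

Here $V_n$ differs from $V$ only by a phase. For $\beta\ge R$, both $A=Vg$ and $A=V_ng$, restricted to $|x|<R$, therefore satisfy

$$\|A\|\le\tfrac12,\qquad\|A\|_3^3\le\Delta^3\sum_\omega2R\kappa_\omega^2\le C\beta\Delta .$$

The power series gives $|\ln\det_3(1+A)|\le\|A\|_3^3$. The real number $D$ cannot vanish as $V$ is switched on, so it is positive. We conclude that

$$|\ln D[n_\uparrow]+\ln D[n_\downarrow]|\le\Delta L+C\beta\Delta. \tag{10}$$

**General potential at fixed $\beta,\mu,a',R$.** Equation (8) defines $\hat D[n]=D[n]e^{-I_s[n]}$ for any function $0\le n\le1$. These functions form a compact set under convergence of all Fourier coefficients, and $\Phi(u)$ is continuous on this set for $x\ne0$.

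The traces are continuous by dominated convergence. So is the numerator in Eq. (8), because $\|V_ng\|_3$ is controlled by the $L^3$ norm of the potential (Kato–Seiler–Simon inequality [22]). The denominator does not vanish, since $-i\partial_x+V$ is self-adjoint. Hence $\hat D$ is bounded and uniformly continuous in $n$, $a\in[0,a']$ and $\zeta$.

We shall need its values

$$\hat D[0]=\hat D[1]=1,\qquad\hat D[\tfrac12]=\prod_{\omega_n>0}|w_m(i\omega_n)|^2. \tag{11}$$

The first two hold because $\Phi=\pm1$ is constant. For $n=\frac12$, $\Phi=i\,{\rm sgn}\,x$, and at each frequency $g_n=g-g(\cdot,0)g(0,\cdot)/g(0,0)$. This rank-one change contributes the ratio of the local propagators with and without $V$, which is $w_m(i\omega)/(i\,{\rm sgn}\,\omega)$.

### C. Charge fluctuations

It remains to control $L$. We adapt the Gaussian domination argument of Kubo and Kishi [23].

Put $n'=1-n_\downarrow$, so that $\nu=n_\uparrow-n'$. For real $j(\tau)$, and white noise $\xi$ of strength $U$,

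$$e^{-\frac U2\int\nu^2+\int j\nu}=e^{\int j^2/2U}\;\mathbb E_\xi\,e^{i\int\xi(n_\uparrow-n'-j/U)}.$$

The sums over $n_\uparrow$ and $n'$ now factorize. The Cauchy–Schwarz inequality in $\xi$ gives

$$Z_N(\epsilon_\uparrow,\epsilon_\downarrow)\,\langle e^{\int j\nu}\rangle_N\le Z_*\,e^{\int j^2/2U},\qquad Z_*=\sqrt{Z_N(\epsilon_\uparrow,-\epsilon_\uparrow)\,Z_N(-\epsilon_\downarrow,\epsilon_\downarrow)}. \tag{12}$$

Next, inserting $2|P_x\nu|\le(Ux)^{-1/2}+(Ux)^{1/2}(P_x\nu)^2$ in $L$, we have for $\gamma>0$

$$\gamma L\le\frac{\gamma\beta}{\sqrt{Ua}}+\frac12(\nu,\mathcal C\nu),\qquad\mathcal C=\gamma\int_a^R\frac{dx}x\sqrt{Ux}\,P_x^2 .$$

If $16\gamma^2R\le U$, then $\|\mathcal C\|\le U/2$. Averaging Eq. (12) over a Gaussian $j$ with covariance $\mathcal C$ produces the factor $\det(1-\mathcal C/U)^{-1/2}\le e^{{\rm Tr}\,\mathcal C/U}$. Since ${\rm Tr}P_x^2\le1+\beta/2\pi x$, we obtain

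$$Z_N(\epsilon_\uparrow,\epsilon_\downarrow)\,\langle e^{\gamma L}\rangle_N\le Z_*\exp\Big[\frac{2\gamma\beta}{\sqrt{Ua}}+2\gamma\sqrt{R/U}\Big]. \tag{13}$$

## V. Results for the phase diagram

### A. The singlet side

Here all parameters are arbitrary. We use the narrow potential with $a=\min(1/U,R)$. If $a=R$ the potential vanishes and $L=0$. Otherwise Eq. (13) applies with $\gamma=\Delta$.

Equations (10) and (13) give $Z[w_m]\le Z_*e^{C\beta\Delta}$. At $\epsilon_\sigma=0$ they also give $Z[w_m]\ge Z_Ne^{-C\beta\Delta}$, because $\langle e^{-\Delta L}\rangle\ge1/\langle e^{\Delta L}\rangle$.

We return to the true bath with Eq. (3) at $T=0$. Since $\|f\|\le\frac12$, we have $|w_m|\le3$ and ${\rm Im}\,w_m\ge\frac13$. Below $\omega=2\Delta$ the $\theta$ integral is at most $C(1+|\ln(\omega/\Delta)|)$, which contributes $C\Delta$. Above $2\Delta$ we insert Eq. (7). Altogether,

$$|E[w_m]-E[w]|\le C\Lambda,\qquad\Lambda=\Delta\Big[1+\ln\Big(1+\frac\Gamma{U+\Delta}\Big)\Big].$$

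Let $E_N(h)$ be the normal ground-state energy in a field $h$. Choosing $\epsilon_\uparrow=0$, and $\epsilon_\downarrow=0$ or $h/2$, we obtain

$$E[w]\le E_N(0)+C\Lambda,\qquad E[w;\epsilon_\downarrow=h/2]\ge\tfrac12[E_N(0)+E_N(h)]-C\Lambda. \tag{14}$$

Suppose now that the ground state is a doublet, and use it as a trial state. By Eq. (5), $E[w;\epsilon_\downarrow=h/2]\le E[w]-h\zeta/8$. Concavity of the energy gives $E_N(0)-E_N(h)\le hM(h)$. Combining these with Eq. (14), *a doublet ground state requires*

$$M(h)\ge\frac\zeta4-\frac{C\Lambda}h\qquad\text{for every }h>0. \tag{15}$$

Take $h=8C\Lambda/\zeta$ and use (N1). The ground state must then be a singlet whenever $\Lambda<c\,\zeta^2T_K$. For $U\ge\Gamma$ we have $\Lambda\le2\Delta$, which proves the first half of Eq. (1).

### B. The doublet side and the unitary limit

Consider any sequence of parameters, the phase included, with $\Delta\le\Gamma$ and $U/\Gamma\to\infty$. We treat two cases:

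1. $\Delta/T_K\to\infty$;
2. $\Delta/T_K\to0$.

Fix $\eta\in(0,1)$. In case 1 let $\mu=0$ or $\pm(1-\eta/2)\Delta$, and in case 2 let $\mu=0$. We write $F_\mu$ and $E_\mu$ for the free energy and ground-state energy of $H-\mu Q$. This Hamiltonian has the bath $w(z+\mu)$ and the dot term $-\mu\nu$.

**Finite temperature.** Fix $K$ and set $T=\Delta/K$. In the normal state,

$$4T\chi(T)=\Big\langle\Big[T\int(n_\uparrow-n_\downarrow)\,d\tau\Big]^2\Big\rangle_N .$$

In case 1, (N2) shows that $(n_\uparrow,n_\downarrow)$ approaches $(1,0)$ or $(0,1)$ in probability.

In case 2, the spin correlation function is nonnegative, so every Fourier coefficient of $n_\uparrow-n_\downarrow$ has mean square at most $4T\chi\to0$. Those of $\nu$ vanish by Eq. (12). The histories therefore approach $(\frac12,\frac12)$ in the sense of Section IV B.

Fix $a'\Delta$ and $R\Delta$, and choose $a=(U\Gamma)^{-1/2}$, so that $Ua\to\infty$ and $\Gamma a\to0$. Equation (13) gives $\langle e^{2\Delta L}\rangle_N\to1$. By Eq. (9), the factor $e^{I_s[n_\uparrow]+I_s[n_\downarrow]}$ then tends to one in mean square. The remaining factor $\hat D[n_\uparrow]\hat D[n_\downarrow]e^{\mu\int\nu}$ is bounded and continuous. Hence $Z[w_m]/Z_N$ approaches $1$ in case 1 and $\hat D[\frac12]^2$ in case 2.

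We remove the truncation with Eqs. (3) and (7). Frequencies above $\Omega\gg\Delta$ contribute at most $C[\Delta^2/\Omega+\Delta\Gamma a\ln(1/\Gamma a)]$. The finitely many frequencies below $\Omega$ contribute nothing as $a'\Delta\to0$ and $R\Delta\to\infty$. For $\mu=0$ we have $|w_m|^2=1+O(\Delta^2/\omega^2)$, so the product in Eq. (11) also converges. The result is

$$F_\mu(T)-F_N(T)=o(\Delta)+\begin{cases}0&\text{in case 1},\\[2pt]2T\ln\dfrac{\cosh(\Delta/2T)}{\cosh(\zeta\Delta/2T)}&\text{in case 2}.\end{cases} \tag{16}$$

The same holds at temperature $T/2$.

**Passage to the ground state.** In this step constants may depend on $\eta$. The shifted bath has no states with $|E|<\eta\Delta/2$. Cut its spectrum into intervals of length about $\Delta^2/K|E|$, and concentrate the weight of each at one point.

Along the linear interpolation to this discrete bath, Eq. (2) gives $\Gamma|G(i\omega)|\le C(1+\Delta/|\omega|)$. The cost of moving unit weight, per unit displacement, is at most

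$$T\sum_{\sigma,n}\frac{|G_\sigma(i\omega_n)|}{E^2+\omega_n^2}\le\frac{C\ln K}{\Gamma|E|}.$$

At zero temperature the spectral representation of Section III bounds the same cost by $\sum_\sigma|{\rm Im}\,G_\sigma(i|E|)|/|E|\le C/\Gamma|E|$. Integrating against $\rho$, we find that $F_\mu(T)$, $F_\mu(T/2)$ and $E_\mu$ all change by at most $C\Delta\ln K/K$.

The discrete bath has $O(KE^2/\Delta^2)$ levels below $|E|$. Its own partition function therefore tends to one as $K\to\infty$. The total partition function obeys $Z_{\rm tot}(\beta)\ge e^{-\beta E_\mu}$ and $Z_{\rm tot}(2\beta)\le e^{-\beta E_\mu}Z_{\rm tot}(\beta)$. For the original bath this gives

$$F_\mu(T)-\varepsilon_K\Delta\le E_\mu\le2F_\mu(T/2)-F_\mu(T)+\varepsilon_K\Delta, \tag{17}$$

where $\varepsilon_K\to0$ as $K\to\infty$, uniformly in $U$ and $\Gamma$.

By (N3), $2F_N(T/2)-F_N(T)\le F_N(T)+T\ln4$. Equations (16) and (17) thus determine $E_\mu-F_N(T)$ up to an error that is an arbitrarily small fraction of $\Delta$, if $K$ is taken large first.

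**Case 1.** Far enough along the sequence, $E_\mu\ge E_0-\eta\Delta/2$ for both nonzero values of $\mu$. Given a state of $H$ with $Q\ne0$, choose $\mu$ with the sign of $Q$. The energy of that state is at least

$$E_\mu+|\mu|\ge E_0+(1-\eta)\Delta .$$

The ground state therefore has $Q=0$, and by Section III it is a doublet. Every even-parity state lies at least $\Delta-o(\Delta)$ above it, and the phase dependence of $E_0$ is $o(\Delta)$.

For $\Delta\le\Gamma$, the condition $\Delta/T_K\to\infty$ already forces $U/\Gamma\to\infty$. If no constant $C$ satisfied the second half of Eq. (1), there would be a sequence of this kind with singlet ground states. This completes the proof of Eq. (1).

**Case 2.** Letting $K\to\infty$ we find

$$E_0(\phi)-E_0(\phi')=-\Delta[\zeta(\phi)-\zeta(\phi')]+o(\Delta).$$

This confirms the energy–phase relation that Glazman and Matveev [8] obtained by assuming the Kondo fixed point.

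### C. The phase boundary

Fix $\zeta>0$ and let $\Gamma/\Delta$ be large. For $U\le\Gamma$ we have $\Lambda\ll T_K$, so the ground state is a singlet. For $U\ge\Gamma$, Eq. (1) shows that a crossing exists, and that every crossing has $1/C\le T_K/\Delta\le1/(c\zeta^2)$. Solving for $U$,

$$U_c=\frac{8\Gamma}\pi\Big[\ln\frac\Gamma\Delta+\frac12\ln\ln\frac\Gamma\Delta+r\Big],\qquad-C-2\ln\frac1\zeta\le r\le C. \tag{18}$$

This replaces the power law implied by Ref. [3], where $\Gamma$ denotes the width per lead.

Within the Kondo regime, the Josephson energy falls from its unitary value to $o(\Delta)$ over an interval of $U$ of width $O(\Gamma)$. For a symmetric junction with $\Delta\ll T_K$ and $U\ge\Gamma$, the doublet is confined to $|\cos(\phi/2)|\le C\sqrt{\Delta/T_K}$. This bounds the narrow doublet region around $\phi=\pi$ studied in Ref. [24].

## VI. Conclusions and remarks

We have shown that the singlet–doublet transition of the half-filled junction occurs at $\Delta$ comparable to the exact normal-state Kondo temperature, including its algebraic prefactor. The bounds are uniform in $U/\Gamma$ and retain all charge fluctuations. The moment bound (5) and the comparison (15) hold for all parameters and use none of the inputs (N1)–(N3).

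Several questions are not settled here. The constants in Eq. (1) are not evaluated, so NRG remains the way to obtain the numerical value of $\Delta/T_K$ at the crossing. We have not shown that the crossing is unique within the window of Eq. (18), nor derived the sign of the small current in the doublet phase. Levels away from half filling require a further argument, since the rotation of Section II then no longer gives a number-conserving model.
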